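\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\dist}{\operatorname{dist}}

\title{A short derivation of constant-speed interface flow\\ from unbalanced Glauber-Kawasaki dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider particles on a discrete torus which are stirred rapidly, and which are created and removed at a slower but still diverging rate. The creation and removal rates make two densities stable, one more strongly than the other. Funaki, van Meurs, Sethuraman and Tsunoda proved that, in the hydrodynamic limit, the region occupied by the stronger density grows at constant speed.

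We give a short, self-contained proof of their theorem. One $L^2$ estimate compares a smoothed particle density with the solution of the Allen-Cahn equation. One radial sub solution then covers both the generation and the propagation of the interface. The proof needs no Boltzmann-Gibbs principle, no discretized equation and no regularity of the interface. It applies on any bounded time interval, and allows the scaling parameter $K$ to be of order $(\log N)^2$ instead of $(\log N)^{1/2}$.
\end{abstract}

\section{Introduction}

The papers \cite{FT,EFHPS,EFHPS2,FvMST} derive motion by mean curvature for particle systems with two equally stable densities $\alpha_-<\alpha_+$. Funaki, van Meurs, Sethuraman and Tsunoda \cite{FvMST2} showed that if one density is more stable than the other, then the interface moves at constant speed on a shorter time scale. Their proof takes an entropy estimate and theorems on the generation of the interface from the earlier papers, and adds an analysis of its propagation. The purpose of the present paper is to prove the same hydrodynamic limit directly, without any of these results.

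\subsection{The Glauber-Kawasaki dynamics}

Fix $d\ge1$. Let $\T_N^d=(\Z/N\Z)^d$, $\T^d=(\R/\Z)^d$ and $\X_N=\{0,1\}^{\T_N^d}$. For $\eta\in\X_N$, we write $\eta^{x,y}$ for the configuration with $\eta_x$ and $\eta_y$ exchanged, $\eta^x$ for the one with $\eta_x$ replaced by $1-\eta_x$, and $(\tau_x\eta)_z=\eta_{x+z}$. The flip rate $c\ge0$ is a local function on $\{0,1\}^{\Z^d}$. We always take $N$ large compared to its range, and regard it as a function on $\X_N$.

Given $K\ge1$, put $\e=1/\sqrt K$. Let $\eta^N(t)$ be the Markov process with generator
\[
 L_N=\e N^2L_K+\e^{-1}L_G,
\]
where, with $e_1,\dots,e_d$ the standard basis of $\Z^d$,
\[
 L_KF(\eta)=\sum_{x\in\T_N^d}\sum_{i=1}^d\{F(\eta^{x,x+e_i})-F(\eta)\},\qquad
 L_GF(\eta)=\sum_{x\in\T_N^d}c(\tau_x\eta)\{F(\eta^x)-F(\eta)\}.
\]
We denote its initial law by $\mu^N$, its law at time $t$ by $\mu_t^N$, and probability and expectation by $\mathbb P^{\mu^N}$ and $\E^{\mu^N}$.

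Any local function is a finite linear combination of the monomials $\eta_A=\prod_{a\in A}\eta_a$. We define $g$ and the reaction term $f$ by
\begin{equation}\label{gf}
 g(\eta)=(1-2\eta_0)c(\eta)=\sum_Ag_A\,\eta_A,\qquad f(s)=\sum_Ag_A\,s^{|A|}.
\end{equation}
Thus $f(s)$ is the mean of $g$ under the Bernoulli measure of density $s$. As in \cite{FvMST2}, we assume:
\begin{itemize}
\item[(BS)] The zeros of $f$ in $[0,1]$ are $0<\alpha_-<\alpha_*<\alpha_+<1$, with $f'(\alpha_\pm)<0<f'(\alpha_*)$.
\item[(UB)] $\int_{\alpha_-}^{\alpha_+}f(s)\,ds>0$.
\end{itemize}
In particular, $f>0$ on $[0,\alpha_-)\cup(\alpha_*,\alpha_+)$ and $f<0$ on $(\alpha_-,\alpha_*)\cup(\alpha_+,1]$.

\subsection{The limiting motion: Huygens' principle}

For fixed $K$, the hydrodynamic equation is \cite{DFL}
\begin{equation}\tag{$P^\e$}\label{Pe}
 \mathcal L^\e u^\e\equiv\e\,\partial_tu^\e-\e^2\Delta u^\e-f(u^\e)=0
 \quad\text{in }(0,\infty)\times\T^d,\qquad u^\e(0,\cdot)=u_0.
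\end{equation}
We use two classical facts, which hold for any polynomial $f$ satisfying (BS); see \cite{AW,Fi,FM}.
\begin{itemize}
\item[(C)] \emph{Existence and comparison.} For continuous $u_0:\T^d\to[0,1]$, \eqref{Pe} has a unique continuous solution with values in $[0,1]$ which is smooth for $t>0$. If $w,\bar w:[0,T]\times\R^d\to[0,1]$ are continuous, smooth for $t>0$, and satisfy $\mathcal L^\e w\le0\le\mathcal L^\e\bar w$ and $w(0,\cdot)\le\bar w(0,\cdot)$, then $w\le\bar w$.
\item[(W)] \emph{Traveling wave.} There is exactly one $c_*\in\R$ for which
\begin{equation}\label{U}
 U''+c_*U'+f(U)=0\ \text{ on }\R,\qquad U(-\infty)=\alpha_+,\quad U(\infty)=\alpha_-
\end{equation}
has a decreasing solution. This solution satisfies $U'<0$ and $U'(\pm\infty)=U''(\pm\infty)=0$. The sign of $c_*$ is that of $\int_{\alpha_-}^{\alpha_+}f$.
\end{itemize}
Under (UB) we have $c_*>0$. Huygens' principle lets the set $G_0^+=\{u_0>\alpha_*\}$ expand at this speed. For $t>0$ we set
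\[
 G_t^+=\{v\in\T^d:\dist(v,G_0^+)<c_*t\},\qquad \Gamma_t=\partial G_t^+,\qquad
 \chi_{\Gamma_t}=\begin{cases}\alpha_+&\text{on }G_t^+,\\ \alpha_-&\text{elsewhere.}\end{cases}
\]

\subsection{Main result: the hydrodynamic limit}

Let $\alpha^N(t)=N^{-d}\sum_x\eta_x^N(t)\delta_{x/N}$ be the empirical measure. Let $\nu_0^N$ be the product measure on $\X_N$ under which $\eta_x$ has mean $u_0(x/N)$. We write $H(\mu|\nu)=\sum_\eta\mu(\eta)\log(\mu(\eta)/\nu(\eta))$ for the relative entropy. Our condition on the initial data is:
\begin{itemize}
\item[(IP)] $u_0:\T^d\to(0,1)$ is Lipschitz, $G_0^+\ne\emptyset$, and $\{u_0\ge\alpha_*\}=\overline{G_0^+}$. Moreover, $H(\mu^N|\nu_0^N)=O(N^{d-2\kappa})$ for some $\kappa\in(0,\frac14]$.
\end{itemize}

\begin{thm}[Hydrodynamic limit]\label{t:main}
Assume {\rm(BS)}, {\rm(UB)} and {\rm(IP)}, and let $T>0$. There is $\delta>0$ with the following property. If $K=K(N)\to\infty$ and $K\le\delta(\log N)^2$, then
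\[
 \lim_{N\to\infty}\mathbb P^{\mu^N}\big(|\langle\alpha^N(t),\phi\rangle-\langle\chi_{\Gamma_t},\phi\rangle|>\gamma\big)=0
\]
for every $t\in(0,T]$, $\gamma>0$ and $\phi\in C^\infty(\T^d)$.
\end{thm}

This contains \cite[Theorem 1.1]{FvMST2}. Condition (BIP) of that paper requires the same entropy bound, for a profile $u_0\in C^4(\T^d)$ with $0<\min u_0<\alpha_*<\max u_0<1$ whose gradient does not vanish on $\{u_0=\alpha_*\}$. Every point of this level set is then a limit of points of $G_0^+$, so (IP) holds. That theorem also requires $K$ to be increasing with $K\le\delta\sqrt{\log N}$, and $\Gamma_t$ to be of class $C^4$ up to time $T$.

\subsection{Structure of the proof of Theorem \ref{t:main}}

We compare the particles with $u^\e$ through a smoothed density. Fix a smooth probability density $\varphi$ on $\R^d$ supported in $\{|v|\le\frac12\}$. Put
\[
 h=N^{-1/4},
\]
and regard $\varphi_h=h^{-d}\varphi(\cdot/h)$ as a function on $\T^d$. With $Q_x=\frac xN+[-\frac1{2N},\frac1{2N})^d$, define
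\[
 p_x=\varphi_h*1_{Q_x},\qquad \rho(\eta)=\sum_{x\in\T_N^d}\eta_x\,p_x.
\]
For each $\eta$, $\rho(\eta)$ is a smooth function from $\T^d$ to $[0,1]$. Theorem \ref{t:main} follows from the next two theorems, whose proofs are independent of each other. Below, $\|\cdot\|_p$ is the norm of $L^p(\T^d)$ and $\Lambda=\max_{[0,1]}|f'|$.

\begin{thm}[$L^2$ estimate]\label{t:L2}
Assume {\rm(BS)}. Let $u_0:\T^d\to(0,1)$ be Lipschitz and $T>0$. There is a constant $C$ such that for all large $N$, all $K\ge1$, all $\mu^N$ and all $t\in[0,T]$,
\[
 \E^{\mu^N}\big\|\rho(\eta^N(t))-u^\e(t)\big\|_2^2
 \le Ce^{2\Lambda T\sqrt K}\Big(\sqrt{N^{-d}H(\mu^N|\nu_0^N)}+KN^{-1/4}\Big).
\]
\end{thm}

\begin{thm}[Sharp interface limit]\label{t:PDE}
Assume {\rm(BS)} and {\rm(UB)}, and let $u_0$ be as in {\rm(IP)}. For every $t>0$, $u^\e(t,\cdot)\to\chi_{\Gamma_t}$ almost everywhere as $\e\to0$.
\end{thm}

To prove Theorem \ref{t:L2} we differentiate its left-hand side. The only term which is not a function of $\rho$, up to a small deterministic error, is a local average of $g$. We replace it by $f(\rho)$ using one property of $\mu_t^N$: on average, it changes little in total variation when two sites at distance $O(Nh)$ are exchanged.

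To prove Theorem \ref{t:PDE} we show that a ball of radius $r$ on which $u_0>\alpha_*$ gives rise to a ball of radius $r+c_*t$ on which $u^\e(t,\cdot)\approx\alpha_+$. The same statement for $1-u^\e$ handles the other phase.

\subsection{Discussion}\label{s:disc}

We first compare the proof with that of \cite{FvMST2}. There, $\mu_t^N$ is compared in relative entropy with a product measure built from a discretization of \eqref{Pe}. This rests on the Boltzmann-Gibbs principle of \cite{FvMST} and on bounds for the discrete derivatives of the solution. The discrete solution is then controlled by the generation theorem of \cite{EFHPS}, followed by sub and super solutions built on the signed distance to $\Gamma_t$. None of these steps appears here. Besides (C) and (W), we quote only two standard entropy inequalities, those of Pinsker and Marton. On the other hand, we do not recover the intermediate results of \cite{FvMST2}, namely the entropy estimate at positive times and the convergence of the discretized equation. Our argument also uses that the exchange rates are constant.

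Other approaches to related limits are known. Funaki \cite{F} compares the particles directly with the continuum equation by the relative entropy method, and covers non-gradient exchange rates. Katsoulakis and Souganidis \cite{KS} use correlation functions to derive mean curvature flow, with $K$ as large as a small power of $N$. Huang and Durrett \cite{HD} derive mean curvature flow by duality.

Next we indicate the origin of the ideas used below. Estimating a smoothed empirical density in $L^2$ is familiar from Oelschl\"ager's work on moderately interacting particles \cite{Oe}. Lemma \ref{l:exch} is a total variation form of the entropy production bound of Guo, Papanicolaou and Varadhan \cite{GPV} and of the path argument in the two-blocks estimate \cite[Chapter 5]{KL}. Replacing a monomial one factor at a time, as in Lemma \ref{l:repl}, is done in \cite{GJS,JM}. What makes the combination short is that the estimate is needed only at a fixed time, on a single scale, and against a test function which hardly notices one exchange.

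Theorem \ref{t:PDE} is known in essence \cite{Ga,BBS,BSS}; we include a full proof. Our sub solution is a variant of that of Fife and McLeod \cite{FM}. For radial sub solutions see \cite{AW,GHS}, and for the idea of testing a front with simple sets see \cite{BS}. Our modification is to interpolate between the wave and an affine image of it. This lets the sub solution start below any positive initial profile, so that no separate generation phase is needed.

\smallskip
Section \ref{s:L2} proves Theorem \ref{t:L2}. Section \ref{s:main} proves Theorem \ref{t:PDE} and then Theorem \ref{t:main}.

\section{$L^2$ estimate by exchanging pairs of sites}\label{s:L2}

In this section, $C$ and the constants in $O(\cdot)$ depend only on $d,c,\varphi,u_0$ and $T$. We use the following two inequalities for probability measures $\mu,\nu$ on $\X_N$. Pinsker's inequality \cite[Chapter 4]{BLM} states that
\begin{equation}\label{Pinsker}
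 \Big(\sum_\eta|\mu(\eta)-\nu(\eta)|\Big)^2\le2H(\mu|\nu).
\end{equation}
Marton's inequality (\cite{Ma}, \cite[Chapter 8]{BLM}) states that if $\nu$ is a product measure, then there is a coupling $(\eta,\zeta)$ of $\mu$ and $\nu$ with
\begin{equation}\label{Marton}
 E\sum_x|\eta_x-\zeta_x|\le\sqrt{\tfrac12N^dH(\mu|\nu)}.
\end{equation}

\subsection{Properties of the smoothed density}

The cubes $Q_x$ tile $\T^d$. Hence
\begin{equation}\label{p1}
 \sum_xp_x=1,\qquad \int_{\T^d}p_x=N^{-d},\qquad p_x(v)=p_0\Big(v-\frac xN\Big),
\end{equation}
and $p_x(v)=0$ when $|v-\frac xN|>Ch$. Note that $(Nh)^{-d}\le(Nh)^{-1}=h^3$. By Young's convolution inequality,
\begin{equation}\label{p2}
\begin{gathered}
 0\le p_x\le N^{-d}\|\varphi_h\|_\infty\le Ch^3,\qquad
 \|\nabla^3\rho\|_\infty\le\|\nabla^3\varphi_h\|_1\le Ch^{-3},\\
 \|p_x\|_2^2+\|\nabla p_x\|_2^2\le CN^{-2d}h^{-d-2}\le CN^{-d}h.
\end{gathered}
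\end{equation}

For a local function $\psi$, let $\rho[\psi]=\sum_x\psi(\tau_x\eta)\,p_x$. We have $L_G\eta_x=g(\tau_x\eta)$ and $L_K\eta_x=\sum_i(\eta_{x+e_i}+\eta_{x-e_i}-2\eta_x)$. By \eqref{p1},
\[
 N^2L_K\rho(v)=N^2\sum_{i=1}^d\Big\{\rho\Big(v+\frac{e_i}N\Big)+\rho\Big(v-\frac{e_i}N\Big)-2\rho(v)\Big\}.
\]
By Taylor's theorem and \eqref{p2}, this differs from $\Delta\rho(v)$ by at most $CN^{-1}h^{-3}=Ch$. Therefore, uniformly in $\eta$ and $v$,
\begin{equation}\label{drift}
 L_N\rho=\e\Delta\rho+\e^{-1}\rho[g]+O(\e h).
\end{equation}

\subsection{Approximate invariance under exchanges}

For a probability measure $\mu$ on $\X_N$, set
\[
 \omega_\mu(x,y)=\sum_\eta|\mu(\eta^{x,y})-\mu(\eta)|,\qquad
 \Omega(\mu)=N^{-d}\sum_{x}\sum_{i=1}^d\omega_\mu(x,x+e_i).
\]
Let $|z|_1$ be the graph distance from $0$ to $z$ in $\T_N^d$.

\begin{lem}\label{l:exch}
For every $\mu$ and every $z\in\T_N^d$,
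\begin{equation}\label{path}
 N^{-d}\sum_x\omega_\mu(x,x+z)\le2|z|_1\,\Omega(\mu).
\end{equation}
For every initial law $\mu^N$,
\begin{equation}\label{prod}
 \int_0^T\Omega(\mu_t^N)\,dt\le\frac C{\e N}.
\end{equation}
\end{lem}

\begin{proof}
Let $z\ne0$. Going forth and back along a shortest path, we write the transposition of $0$ and $z$ as a product of $2|z|_1-1$ transpositions of neighboring sites $y_j,y_j'$. Permutations of the sites act isometrically on $\ell^1(\X_N)$, so the triangle inequality gives
\[
 \omega_\mu(x,x+z)\le\sum_j\omega_\mu(x+y_j,x+y_j').
\]
The average over $x$ of each term on the right is at most $\Omega(\mu)$. This proves \eqref{path}.

The left-hand side of \eqref{prod} is continuous in $\mu^N$. We may thus assume that $\mu^N$ has full support, and then so does $\mu=\mu_t^N$. The function
\[
 S(t)=N^{-d}\sum_\eta\mu_t^N(\eta)\log\mu_t^N(\eta)
\]
takes values in $[-\log2,0]$ and satisfies $S'(t)=N^{-d}E^\mu[L_N\log\mu]$. By \eqref{Pinsker} and the Cauchy-Schwarz inequality,
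\[
 E^\mu[L_K\log\mu]=-\sum_{x,i}\sum_\eta\mu(\eta)\log\frac{\mu(\eta)}{\mu(\eta^{x,x+e_i})}
 \le-\frac12\sum_{x,i}\omega_\mu(x,x+e_i)^2\le-\frac{N^d}{2d}\,\Omega(\mu)^2.
\]
Since $\log s\le s$,
\[
 E^\mu[L_G\log\mu]\le\sum_x\sum_\eta c(\tau_x\eta)\mu(\eta^x)\le N^d\max c.
\]
Integrating $S'$ over $[0,T]$, we get
\[
 \frac{\e N^2}{2d}\int_0^T\Omega(\mu_t^N)^2\,dt\le\log2+\frac T\e\max c\le\frac C\e.
\]
The Cauchy-Schwarz inequality now gives \eqref{prod}.
\end{proof}

\subsection{Replacement of the reaction term}

\begin{lem}\label{l:repl}
For every probability measure $\mu$ on $\X_N$ and every measurable $u:\T^d\to[0,1]$,
\[
 \Big|E^\mu\int_{\T^d}(\rho-u)\big(\rho[g]-f(\rho)\big)\,dv\Big|\le Ch\big(N\Omega(\mu)+1\big).
\]
\end{lem}

\begin{proof}
By \eqref{gf}, it suffices to prove the bound with $\rho[\eta_A]-\rho^n$ in place of $\rho[g]-f(\rho)$, for a fixed set $A=\{a_1,\dots,a_n\}$. Let $A_j=\{a_1,\dots,a_j\}$. Since $\rho[\eta_\emptyset]=1$,
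\[
 \rho[\eta_A]-\rho^n=\sum_{j=1}^n\rho^{n-j}\big(\rho[\eta_{A_j}]-\rho\cdot\rho[\eta_{A_{j-1}}]\big).
\]
We treat each $j$ separately. Write $a=a_j$ and $B=A_{j-1}$, so that $a\notin B$. Fix $v\in\T^d$, which we omit from the notation, and put $F=(\rho-u)\rho^{n-j}$. Since $\sum_yp_y=1$,
\begin{equation}\label{double}
 F\big(\rho[\eta_{A_j}]-\rho\cdot\rho[\eta_B]\big)=\sum_{x,y}p_xp_y\,FG_{x,y},\qquad
 G_{x,y}=(\eta_{x+a}-\eta_y)\,\eta_{x+B}.
\end{equation}
Both $|F|$ and $|G_{x,y}|$ are at most $1$. By \eqref{p2}, the pairs with $y\in x+B$ have total weight $\sum p_xp_y\le Ch$.

For any other pair, the exchange $\eta\mapsto\eta'=\eta^{x+a,y}$ leaves $\eta_{x+B}$ unchanged, and thus reverses the sign of $G_{x,y}$. It changes $\rho$, and hence $F$, by at most $Ch$. Therefore
\[
 2\big|E^\mu[FG_{x,y}]\big|=\Big|\sum_\eta\big\{\mu(\eta)F(\eta)-\mu(\eta')F(\eta')\big\}G_{x,y}(\eta)\Big|
 \le\omega_\mu(x+a,y)+Ch.
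\]
So the expectation of \eqref{double} is at most $\sum_{x,y}p_xp_y\,\omega_\mu(x+a,y)+Ch$ in absolute value.

It remains to integrate over $v$. By \eqref{p1}, the numbers $\pi_z=N^d\int p_xp_{x+z}\,dv$ do not depend on $x$, and $\sum_z\pi_z=1$. They vanish unless $|z|_1\le CNh$. Hence \eqref{path} gives
\[
 \int_{\T^d}\sum_{x,y}p_xp_y\,\omega_\mu(x+a,y)\,dv
 =\sum_z\pi_z\,N^{-d}\sum_x\omega_\mu(x+a,x+z)\le CNh\,\Omega(\mu).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:L2}}

Write $u=u^\e(t,\cdot)$ and $\Phi(t)=E^{\mu_t^N}\|\rho-u\|_2^2$. The function $\Phi$ is continuous on $[0,T]$ and of class $C^1$ on $(0,T]$. A jump from $\rho$ to $\rho'$ changes $\|\rho-u\|_2^2$ by $2\int(\rho-u)(\rho'-\rho)+\|\rho'-\rho\|_2^2$. Consequently,
\[
 \Phi'(t)=2E^{\mu_t^N}\int_{\T^d}(\rho-u)(L_N\rho-\partial_tu)\,dv+E^{\mu_t^N}[J],
\]
where
\[
 J=\e N^2\sum_{x,i}(\eta_x-\eta_{x+e_i})^2\|p_x-p_{x+e_i}\|_2^2+\e^{-1}\sum_xc(\tau_x\eta)\|p_x\|_2^2.
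\]
Since $\|p_x-p_{x+e_i}\|_2\le N^{-1}\|\nabla p_x\|_2$, \eqref{p2} gives $J\le Ch/\e$. By \eqref{drift} and \eqref{Pe},
\[
 L_N\rho-\partial_tu=\e\Delta(\rho-u)+\frac{f(\rho)-f(u)}\e+\frac{\rho[g]-f(\rho)}\e+O(\e h).
\]
We multiply by $\rho-u$ and integrate. The first term gives $-\e\|\nabla(\rho-u)\|_2^2\le0$. The second gives at most $\Lambda\e^{-1}\|\rho-u\|_2^2$. To the third we apply Lemma \ref{l:repl}. Altogether,
\[
 \Phi'(t)\le\frac{2\Lambda}\e\,\Phi(t)+\frac{Ch}\e\big(N\Omega(\mu_t^N)+1\big).
\]
Gronwall's lemma and \eqref{prod} yield
\begin{equation}\label{Gronwall}
 \Phi(t)\le e^{2\Lambda T/\e}\big(\Phi(0)+Ch\e^{-2}\big)\qquad\text{for }t\in[0,T].
\end{equation}

To bound $\Phi(0)$, take the coupling $(\eta,\zeta)$ of $\mu^N$ and $\nu_0^N$ from \eqref{Marton}. For each $v$, the mean of $\rho(\zeta)(v)$ is $\sum_xp_x(v)u_0(\frac xN)=u_0(v)+O(h)$, and its variance is at most $\sum_xp_x(v)^2\le Ch^3$. Hence $E\|\rho(\zeta)-u_0\|_1\le Ch$. Moreover, $\|\rho(\eta)-\rho(\zeta)\|_1\le N^{-d}\sum_x|\eta_x-\zeta_x|$ by \eqref{p1}. As $|\rho-u_0|\le1$, we obtain
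\[
 \Phi(0)\le E\|\rho(\eta)-u_0\|_1\le\sqrt{N^{-d}H(\mu^N|\nu_0^N)}+Ch.
\]
Inserting this in \eqref{Gronwall}, with $h\e^{-2}=KN^{-1/4}$, proves Theorem \ref{t:L2}.\qed

\section{Proof of Theorem \ref{t:main}}\label{s:main}

We construct a radial sub solution in Section \ref{s:ball}, deduce Theorem \ref{t:PDE} in Section \ref{s:PDE}, and combine it with Theorem \ref{t:L2} in Section \ref{s:end}. In the first two of these steps we extend $u_0$, $u^\e$ and $G_0^+$ periodically to $\R^d$.

\subsection{Generation and propagation from a ball}\label{s:ball}

In this subsection $f$ is any polynomial satisfying (BS), so $c_*$ may have either sign.

\subsubsection*{Deformation of the wave $U$}

Given $b\in(\alpha_*,\alpha_+)$, let $\lambda=b/(\alpha_+-\alpha_-)$. For $q\in[0,1]$ and $s\in[\alpha_-,\alpha_+]$, define
\[
 W(q,s)=(1-q)s+q\lambda(s-\alpha_-),\qquad k(q)=\partial_sW=1-q+q\lambda>0.
\]
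Both $s$ and $\lambda(s-\alpha_-)$ lie in $[0,1]$, so $0\le W\le1$ and $|\partial_qW|\le1$. The profile $W(1,U)$ decreases from $b$ to $0$, while $W(0,U)=U$.

\begin{lem}\label{l:wave}
There are $\beta,M>0$ such that, for all $q\in[0,1]$,
\[
 k(q)f(U)-f(W(q,U))+Mq\,k(q)U'\le-2\beta q\qquad\text{on }\R.
\]
\end{lem}

\begin{proof}
The polynomial $k(q)f(s)-f(W(q,s))$ vanishes at $q=0$, so it equals $qP(q,s)$ for a polynomial $P$. For $q\in(0,1]$,
\[
 P(q,\alpha_-)=-\frac{f(\alpha_--q\alpha_-)}q,\qquad
 P(q,\alpha_+)=-\frac{f(\alpha_+-q(\alpha_+-b))}q.
\]
Both are negative, because $f>0$ on $[0,\alpha_-)\cup[b,\alpha_+)$. Their values at $q=0$ are $\alpha_-f'(\alpha_-)$ and $(\alpha_+-b)f'(\alpha_+)$, which are negative too. By compactness, there are $\beta,Z>0$ such that $P(q,U(z))\le-2\beta$ for all $q\in[0,1]$ and $|z|\ge Z$.

For $q\in[0,1]$ and $|z|\le Z$, the function $P(q,U(z))$ is bounded, and $k(q)U'(z)$ is bounded above by a negative constant. Since $U'<0$ everywhere, a large $M$ gives $P(q,U)+Mk(q)U'\le-2\beta$ on all of $\R$. Multiplying by $q$ gives the claim.
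\end{proof}

\subsubsection*{Construction of the sub solution}

\begin{lem}\label{l:ball}
Let $u_0:\T^d\to(0,1)$ be continuous, and suppose that $u_0>\alpha_*$ on the closed ball in $\R^d$ with center $v_0$ and radius $r>0$. If $t_1>0$ and $|v_1-v_0|<r+c_*t_1$, then
\[
 \liminf_{\e\to0}u^\e(t_1,v_1)\ge\alpha_+.
\]
\end{lem}

\begin{proof}
We may take $v_0=0$. By continuity, there are $b\in(\alpha_*,\alpha_+)$ and $r'>r$ such that $u_0\ge b$ on $\{|v|\le r'\}$. Let $W,k,\beta,M$ be as above for this $b$. Put
\[
 a=\tfrac13\min\{r,\ r+c_*t_1-|v_1|\}>0.
\]
Choose a smooth function $D$ on $\R^d$ with $0\le D(v)\le|v|$ and with $D(v)=|v|$ for $|v|\ge a$. Then $\nabla D$ and $\Delta D$ are bounded. Fix any $\theta\in(0,1)$ with $M\theta t_1<a$. On $[0,t_1]\times\R^d$ we define
\begin{gather*}
 q(t)=\theta+(1-\theta)e^{-\beta t/\e},\qquad R(t)=r+c_*t-M\int_0^tq(s)\,ds,\\
 \xi(t,v)=\frac{D(v)-R(t)}\e,\qquad w=W(q,U(\xi)).
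\end{gather*}
For small $\e$ we have $M\int_0^{t_1}q\le M\theta t_1+M\e/\beta\le a$. The affine function $r+c_*t$ is at least $3a$ at $t=0$ and at $t=t_1$. Therefore
\begin{equation}\label{R}
 R\ge2a\ \text{ on }[0,t_1],\qquad R(t_1)\ge|v_1|+2a.
\end{equation}

First we show that $\mathcal L^\e w\le0$ for small $\e$. With $U$ and its derivatives evaluated at $\xi$, and $k=k(q)$,
\[
 \e\,\partial_tw=\e q'\,\partial_qW+k(Mq-c_*)U',\qquad
 \e^2\Delta w=k\big(U''|\nabla D|^2+\e U'\Delta D\big).
\]
Substituting $-c_*U'-U''=f(U)$ from \eqref{U}, we find
\[
 \mathcal L^\e w=\e q'\,\partial_qW+\big[kf(U)-f(w)+MqkU'\big]+k\big[U''(1-|\nabla D|^2)-\e U'\Delta D\big].
\]
The first term is at most $|\e q'|\le\beta q$. The second is at most $-2\beta q$ by Lemma \ref{l:wave}. The third tends to $0$ uniformly as $\e\to0$. Indeed, $U'\Delta D$ is bounded, and $1-|\nabla D|^2$ is bounded and vanishes for $|v|\ge a$. For $|v|\le a$, \eqref{R} gives $\xi\le-a/\e$, and $U''(-\infty)=0$. Since $q\ge\theta$, we conclude that $\mathcal L^\e w\le-\beta\theta+o(1)\le0$.

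Second, we compare the initial values. As $q(0)=1$, we have $w(0,\cdot)=\lambda(U(\xi)-\alpha_-)\le b$. Thus $w(0,v)\le u_0(v)$ for $|v|\le r'$. For $|v|\ge r'$ we have $\xi(0,v)\ge(r'-r)/\e$. Since $U(\infty)=\alpha_-$, this gives $w(0,v)\le\min u_0$ for small $\e$.

Now (C) yields $u^\e(t_1,v_1)\ge w(t_1,v_1)$ for small $\e$. By \eqref{R}, $\xi(t_1,v_1)\le-2a/\e$, while $q(t_1)\to\theta$. Hence
\[
 \liminf_{\e\to0}u^\e(t_1,v_1)\ge W(\theta,\alpha_+)=\alpha_+-\theta(\alpha_+-b).
\]
Letting $\theta\downarrow0$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t:PDE}}\label{s:PDE}

Fix $t>0$ and $v\in\R^d$. Let $y_0,y_1$ solve $y'=f(y)$ with $y_0(0)=0$ and $y_1(0)=1$. By (C), $y_0(t/\e)\le u^\e(t,v)\le y_1(t/\e)$. By (BS), $y_0(\infty)=\alpha_-$ and $y_1(\infty)=\alpha_+$. Hence
\begin{equation}\label{range}
 \alpha_-\le\liminf_{\e\to0}u^\e(t,v)\le\limsup_{\e\to0}u^\e(t,v)\le\alpha_+.
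\end{equation}

Suppose that $\dist(v,G_0^+)<c_*t$, and pick $v_0\in G_0^+$ with $|v-v_0|<c_*t$. The open set $G_0^+$ contains a closed ball around $v_0$. Lemma \ref{l:ball} and \eqref{range} give $u^\e(t,v)\to\alpha_+$.

Suppose that $\dist(v,G_0^+)>c_*t$, and pick $r$ strictly between these two numbers. By (IP), $u_0<\alpha_*$ on the closed ball with center $v$ and radius $r$. The function $1-u^\e$ solves \eqref{Pe} with initial value $1-u_0$ and reaction term $-f(1-s)$. This reaction term satisfies (BS), with zeros $1-\alpha_+<1-\alpha_*<1-\alpha_-$. Its traveling wave is $1-U(-z)$, with speed $-c_*$. Since $r-c_*t>0$, Lemma \ref{l:ball} with $v_0=v_1=v$ gives $\liminf(1-u^\e(t,v))\ge1-\alpha_-$. With \eqref{range}, we get $u^\e(t,v)\to\alpha_-$.

The remaining set $\Sigma=\{v:\dist(v,G_0^+)=c_*t\}$ is null. Indeed, each $v\in\Sigma$ has a nearest point in $\overline{G_0^+}$. The open ball of radius $c_*t$ around that point is disjoint from $\Sigma$ and has $v$ on its boundary. So $\Sigma$ contains no point of Lebesgue density one, and therefore has measure zero.\qed

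\subsection{Conclusion of the proof}\label{s:end}

Take $\delta=(\kappa/(4\Lambda T))^2$, so that $e^{2\Lambda T\sqrt K}\le N^{\kappa/2}$. By Theorem \ref{t:L2} and (IP), for $t\in(0,T]$,
\[
 \E^{\mu^N}\|\rho(\eta^N(t))-u^\e(t)\|_2^2\le CKN^{-\kappa/2}\longrightarrow0.
\]
Since $K\to\infty$, Theorem \ref{t:PDE} and bounded convergence give $\|u^\e(t)-\chi_{\Gamma_t}\|_1\to0$. Finally, by \eqref{p1} and the support property of $p_x$,
\[
 \big|\langle\alpha^N(t),\phi\rangle-\langle\rho(\eta^N(t)),\phi\rangle\big|
 \le\sum_x\int_{\T^d}p_x(v)\Big|\phi\Big(\frac xN\Big)-\phi(v)\Big|\,dv\le Ch\|\nabla\phi\|_\infty.
\]
These three estimates show that $\E^{\mu^N}|\langle\alpha^N(t),\phi\rangle-\langle\chi_{\Gamma_t},\phi\rangle|\to0$. Theorem \ref{t:main} follows by Markov's inequality.\qed

\end{document}
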